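\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}
\numberwithin{equation}{section}

\title[Contact $5$--manifolds containing all contact $3$--manifolds]{Contact $5$--manifolds that contain all contact $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
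We show that every closed connected contact $3$--manifold embeds in every closed simply connected contact $5$--manifold that is not a rational homology sphere, and in particular in every contact structure on $S^2\times S^3$. More precisely, we determine the homology and homotopy classes in a compact simply connected contact $5$--manifold that a given contact $3$--manifold represents. For arbitrary fundamental group, we show that a compact contact $5$--manifold contains all closed contact $3$--manifolds, connected or not, exactly when its first Chern class takes the value $2$ on a sphere. The proofs use ambient surgery and the $h$-principle for codimension two contact embeddings.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hirsch \cite{Hirsch}, every closed oriented $3$--manifold embeds in $\R^5$, and hence in any $5$--manifold whatsoever. Gromov \cite{Gromov} proved the corresponding statement in contact geometry with two more dimensions to spare: every closed contact $3$--manifold embeds in the standard contact $\R^7$. In dimension $5$ the choice of target matters. Kasuya \cite{Kasuya} found that a closed contact $3$--manifold in the standard $S^5$ has vanishing first Chern class, so most contact $3$--manifolds do not embed there.

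This leads to the question studied here: {\em Which contact $5$--manifolds contain all contact $3$--manifolds?} Our contact structures are co-oriented, and they orient the manifolds that carry them. A {\em contact embedding} of $(M,\ker\alpha)$ in $(W,\ker\alpha')$ is a smooth embedding $e$ for which $e^*\alpha'$ is a positive multiple of $\alpha$. All $3$--manifolds are closed and all $5$--manifolds are connected. When $W$ has boundary, embeddings go into its interior. Etnyre and Lekili gave two examples.

\begin{theorem}[Etnyre--Lekili, 2019 \cite{EL}]\label{thm:EL}
All contact $3$--manifolds embed in one Stein fillable contact structure on the twisted $S^3$--bundle over $S^2$. They also embed, with trivial normal bundle, in the overtwisted contact structure on $S^2\times S^3$ whose first Chern class is twice a generator.
\end{theorem}

They showed that this Chern class is forced on $S^2\times S^3$ if the normal bundles are to be trivial. They asked whether a fillable structure on $S^2\times S^3$ would do, and left open whether non-trivial normal bundles occur in that manifold.

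Since then the contact geometric side of the problem has been settled. Following work of Pancholi and Pandit \cite{PP}, Casals, Pancholi and Presas \cite{CPP} proved an existence $h$-principle for codimension two contact embeddings; see also Honda and Huang \cite{HH}. With Theorem~\ref{thm:EL}, it shows that any contact structure on $S^2\times S^3$ with $c_1=\pm2$ contains all contact $3$--manifolds. With the embeddings of Etnyre and Furukawa \cite{EF} in the overtwisted $S^5$, it shows that Kasuya's obstruction is the only one for the standard $S^5$. We regard these two consequences as known. The $h$-principle starts from a smooth embedding with suitable bundle data, however, and does not say when one exists. We solve that problem for simply connected targets, and find that the examples above are far from special.

\begin{theorem}\label{thm:closed}
Let $(W,\xi')$ be a closed simply connected contact $5$--manifold.
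\begin{enumerate}
\item If $b_2(W)>0$, then every connected contact $3$--manifold embeds in $(W,\xi')$. The embeddings can all be chosen in a single homology class.
\item If $b_2(W)=0$, then a connected contact $3$--manifold $(M,\xi)$ embeds in $(W,\xi')$ if and only if $c_1(\xi)=0$.
\end{enumerate}
\end{theorem}

So {\em every} contact structure on either $S^3$--bundle over $S^2$ contains all connected contact $3$--manifolds. This includes the unit cotangent bundle of $S^3$, which has $c_1=0$. There the normal bundle of $(M,\xi)$ necessarily has Euler class $-c_1(\xi)$, so non-trivial normal bundles do occur in $S^2\times S^3$.

Theorem~\ref{thm:closed} comes from an exact criterion in each homology class. For $z\in H_3(W)$ let $z^*\in H^2(W)$ be its dual class, so that $\langle z^*,A\rangle=z\cdot A$, and put
\[
\kappa_z=c_1(\xi')-z^*.
\]

\begin{theorem}\label{thm:homology}
Let $(W,\xi')$ be a compact simply connected contact $5$--manifold, possibly with boundary. Let $z\in H_3(W)$, and let $k\geq 0$ generate the image of $\kappa_z\colon H_2(W)\to\Z$. A connected contact $3$--manifold $(M,\xi)$ has a contact embedding in $(W,\xi')$ representing $z$ if and only if $c_1(\xi)\in k\,H^2(M)$.
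\end{theorem}

If disconnected $3$--manifolds are admitted, or if normal bundles are required to be trivial, we can answer the opening question with no assumption on the fundamental group.

\begin{theorem}\label{thm:universal}
For a contact $5$--manifold $(W,\xi')$ the following are equivalent.
\begin{enumerate}
\item $\langle c_1(\xi'),A\rangle=2$ for some $A\in\pi_2(W)$.
\item Every contact $3$--manifold embeds with trivial normal bundle.
\item Every connected contact $3$--manifold embeds with trivial normal bundle.
\end{enumerate}
If $b_2(W)$ is finite, for instance if $W$ is compact, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item Every contact $3$--manifold, connected or not, embeds.
\end{enumerate}
\end{theorem}

\begin{remark}
The implication $(1)\Rightarrow(2)$ can also be extracted from the construction in \cite[Section~5]{EL} and the $h$-principle. The new point in Theorem~\ref{thm:universal} is the converse $(4)\Rightarrow(1)$, in which normal bundles are unrestricted. By Theorem~\ref{thm:closed}, that converse fails if only connected $3$--manifolds are considered.
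\end{remark}

In a fixed homotopy class of maps there is an obstruction beyond the Chern class. To $z\in H_3(W)$ we associate in Section~\ref{sec:bordism} a vector bundle $\eta_z$ over $W$, a twisted spin bordism group $\Omega_3(W;\eta_z)$, and an element $\theta_z$ of this group. An $\eta_z$--structure $\sigma$ on a map $f\colon M\to W$ determines a spin$^c$ structure $\s(\sigma)$ on $M$, which we compare with the spin$^c$ structure $\s_\xi$ of $\xi$.

\begin{theorem}\label{thm:homotopy}
Let $(W,\xi')$ be a compact contact $5$--manifold and $(M,\xi)$ a connected contact $3$--manifold. Let $f\colon M\to W$ be surjective on fundamental groups, and put $z=f_*[M]$. Then $f$ is homotopic to a contact embedding if and only if it has an $\eta_z$--structure $\sigma$ with
\[
\s(\sigma)=\s_\xi\qquad\text{and}\qquad [M,f,\sigma]=\theta_z .
\]
\end{theorem}

The first equation can be solved exactly when $c_1(\xi)=f^*\kappa_z$. The difference $[M,f,\sigma]-\theta_z$ then lies in a finite $2$--group, and Example~\ref{ex:spheres} shows that it can be non-zero.

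It is natural to hope that Theorem~\ref{thm:closed} extends to other fundamental groups. Failing that, one might hope that a $5$--manifold contains all connected contact $3$--manifolds only when some simply connected open subset does. Both statements are false. Let $d(\xi')\geq0$ generate the image of $c_1(\xi')\colon\pi_2(W)\to\Z$, so that condition (1) of Theorem~\ref{thm:universal} reads $d(\xi')\in\{1,2\}$.

\begin{theorem}\label{thm:pi1}
Let $(W,\xi')$ be a contact $5$--manifold.
\begin{enumerate}
\item Suppose $\pi_1(W)$ is torsion free and does not act faithfully on $\pi_2(W)$. Then all connected contact $3$--manifolds embed in $(W,\xi')$ if and only if $d(\xi')\in\{1,2\}$.
\item Suppose $W=\RP^3\times S^2$. Then all connected contact $3$--manifolds embed in $(W,\xi')$ if and only if $d(\xi')$ is a power of $2$. If $d(\xi')\geq4$, no simply connected open subset of $W$ contains them all.
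\end{enumerate}
\end{theorem}

The first part applies to $\Sigma\times S^3$ and $Y\times S^2$, where $\Sigma$ and $Y$ are closed, oriented and aspherical. We do not have a classification for connected $3$--manifolds that covers every fundamental group; see Question~\ref{q:general}.

Our method is to start with a convenient representative of $z$ and turn it into $M$ by surgery inside $W$. Ambient surgery is a classical tool. For $3$--manifolds in $5$--manifolds the closest treatment is that of Sunukjian \cite[Sections~4 and~5]{Sunukjian}, who used spin structures to decide which surgeries can be done ambiently. For the target $\R^5$, Saeki, Sz\H{u}cs and Takase \cite{SST} showed how to prescribe the induced spin structure. What we add is a way to control the map to $W$ and the induced spin$^c$ structure together, when the normal bundle is non-trivial and $W$ need not be spin or simply connected.

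\section{Spin$^c$ structures and twisted spin bordism}

In this section we restate the $h$-principle in terms of spin$^c$ structures. We then introduce the bordism groups that will keep track of these structures during surgery. Coefficients are in $\Z$ unless indicated.

\subsection{Spin$^c$ structures and the $h$-principle}
We use the following facts about oriented vector bundles, see \cite{Gompf, GS}. Spin$^c$ structures on two of $E$, $E'$ and $E\oplus E'$ determine one on the third, and $c_1$ is additive. When spin$^c$ structures exist, $H^2$ of the base acts freely and transitively on them. A complex bundle $E$ has a canonical spin$^c$ structure $\s_E$, and hence so does an oriented plane bundle. A spin structure induces a spin$^c$ structure with $c_1=0$, and every spin$^c$ structure with $c_1=0$ arises in this way.

A contact structure $\xi$ gives a spin$^c$ structure $\s_\xi$ on the tangent bundle $\xi\oplus\R$. Let $e$ be a smooth embedding of an oriented $3$--manifold $M$ in a contact $5$--manifold $(W,\xi')$, with normal bundle $\nu(e)$. Using $TM\oplus\nu(e)\cong e^*TW$, define a spin$^c$ structure $\s_e$ on $M$ by
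\begin{equation}\label{eq:se}
\s_e\oplus\s_{\nu(e)}=e^*\s_{\xi'}.
\end{equation}
It depends only on the isotopy class of $e$.

A {\em formal contact embedding} of $(M,\xi)$ in $(W,\xi')$ is a smooth embedding $e$ together with a path of bundle monomorphisms $F_s\colon TM\to e^*TW$, $s\in[0,1]$. One requires that $F_0=de$, that $F_1^{-1}(\xi')=\xi$ as co-oriented hyperplane fields, and that $F_1\colon\xi\to\xi'$ is conformally symplectic.

\begin{theorem}[Casals--Pancholi--Presas, 2021 \cite{CPP}]\label{thm:CPP}
Let $(M,\xi)$ be a closed contact manifold and $(W,\xi')$ a contact manifold with $\dim W=\dim M+2\geq5$. Any formal contact embedding of $(M,\xi)$ in $(W,\xi')$ can be deformed, through formal contact embeddings, to a contact embedding.
\end{theorem}

\begin{proposition}\label{prop:spinc}
Let $(M,\xi)$ be a contact $3$--manifold and $(W,\xi')$ a contact $5$--manifold. A smooth embedding $e\colon M\to W$ is isotopic to a contact embedding if and only if $\s_e=\s_\xi$.
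\end{proposition}

\begin{proof}
For a contact embedding we have $e^*\xi'\cong\xi\oplus\nu(e)$ as complex bundles, so $\s_e=\s_\xi$.

Conversely, suppose $\s_e=\s_\xi$. Then $\xi\oplus\nu(e)$ and $e^*\xi'$ are two reductions of the structure group of $e^*TW$ to $U(2)$ that induce the same spin$^c$ structure. They are therefore sections of a single bundle over $M$ with fiber
\[
\Spin^c(5)/U(2)=\Spin(5)/SU(2)\cong S^7,
\]
and so they are homotopic. Lift the homotopy to a path of automorphisms $\Psi_s$ of $e^*TW$ with $\Psi_0=\mathrm{id}$, such that $\Psi_1$ carries $\xi\oplus\nu(e)$, with its co-orientation and symplectic structure, to $e^*\xi'$. Then $(e,\Psi_s\circ de)$ is a formal contact embedding, and Theorem~\ref{thm:CPP} applies.
\end{proof}

We also recall two facts about a $3$--manifold $M$, see \cite[Chapter~4]{Geiges}. The Chern class of any contact structure lies in $2H^2(M)$, because $w_2(M)=0$. By the theorem of Lutz and Martinet, every class in $2H^2(M)$ is such a Chern class.

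\subsection{Twisted spin bordism}\label{sec:bordism}
Let $\eta$ be an oriented vector bundle over a connected space $W$. An {\em $\eta$--structure} on a map $F\colon X\to W$, where $X$ is a compact oriented manifold, is a spin structure $\sigma$ on $TX\oplus F^*\eta$. We call $(X,F,\sigma)$ an {\em $\eta$--manifold}. A homotopy of $F$ carries $\sigma$ along with it. The bordism classes of closed $3$--dimensional $\eta$--manifolds form a group $\Omega_3(W;\eta)$. Elementary obstruction theory gives the following rules for attaching a handle to $P\times[0,1]$, where $P$ is such an $\eta$--manifold.
\begin{enumerate}
\item[(H1)] The structure extends over an oriented $1$--handle. In particular, addition in $\Omega_3(W;\eta)$ is realized by connected sum.
\item[(H2)] Suppose a $2$--handle is attached along a framed knot $K\subset P$, and the map is extended using a null-homotopy $\delta$ of $K$ in $W$. The obstruction to extending the structure is a relative second Stiefel--Whitney class in $\Z_2$. It changes when the framing changes by one. It changes by $\langle w_2(\eta),A\rangle$ when a sphere $A$ is added to $\delta$. If it vanishes, the extension is unique.
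\end{enumerate}

The group $\Omega_3(W;\eta)$ is a reduced spin bordism group of the Thom space of $\eta$. So there is an Atiyah--Hirzebruch spectral sequence converging to it, with
\begin{equation}\label{eq:AHSS}
E^2_{p,q}=H_p(W;\Omega^{\Spin}_q),\qquad \Omega^{\Spin}_q=\Z,\ \Z_2,\ \Z_2,\ 0\quad\text{for } q=0,1,2,3.
\end{equation}
For $p\leq 4$ the differential $E^2_{p,1}\to E^2_{p-2,2}$ is dual to $y\mapsto Sq^2y+w_2(\eta)\,y$, see \cite{Teichner}. If $W$ is a compact manifold, \eqref{eq:AHSS} shows that the kernel of $\Omega_3(W;\eta)\to H_3(W)$ is a finite $2$--group.

Now let $W$ be a compact oriented $5$--manifold and $z\in H_3(W)$. Let $L$ be a complex line bundle, trivialized over $\partial W$, whose relative Chern class is Poincar\'e dual to $z$. Thus $c_1(L)=z^*$. Call a section {\em regular} if it equals $1$ on $\partial W$ and is transverse to the zero section. The zero set $N$ of a regular section $s$ represents $z$, and $ds$ identifies $\nu(N)$ with $L|_N$. The Pontryagin--Thom construction gives two further facts.
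\begin{enumerate}
\item[(T1)] Every closed oriented submanifold representing $z$ is the zero set of a regular section.
\item[(T2)] Let $Y\subset \operatorname{int}W\times[0,1]$ be an oriented cobordism starting at $N=s^{-1}(0)$. Then $ds$ extends to an isomorphism of $\nu(Y)$ with the pull-back of $L$.
\end{enumerate}
For (T2), write $Y$ as the transverse zero set of a section $s'$ of a line bundle $L'$ over $W\times[0,1]$. Over $W\times\{0\}$ the sections $s$ and $s'$ have the same oriented zero set, so there is an isomorphism $L'\cong L$ of oriented plane bundles there that takes $ds'$ to $ds$. It extends over $W\times[0,1]$.

Fix a bundle $\nu_W$ and a trivialization of $TW\oplus\nu_W$, and define
\[
\eta_z=L\oplus\nu_W.
\]
Suppose $e\colon M\to W$ is an embedding and $\phi\colon\nu(e)\to e^*L$ is an isomorphism of oriented bundles. Then $TM\oplus e^*\eta_z\cong e^*(TW\oplus\nu_W)$ is trivialized, which gives an $\eta_z$--structure $\sigma(e,\phi)$ on $e$. The same construction applies to cobordisms in $W\times[0,1]$. In particular, the zero set of a regular section $s$ has a {\em canonical} structure, given by $\phi=ds$. Any two regular sections are joined by a generic homotopy, whose zero set is an $\eta_z$--bordism. So their zero sets define a single element
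\[
\theta_z\in\Omega_3(W;\eta_z),
\]
which maps to $z\in H_3(W)$.

When $W$ has a contact structure $\xi'$, we take $\nu_W$ to be a complex bundle and use a complex trivialization of $\xi'\oplus\nu_W$. Then $\eta_z$ is complex and $c_1(\eta_z)=-\kappa_z$. Given an $\eta_z$--structure $\sigma$ on $f\colon M\to W$, let $\s(\sigma)$ be the spin$^c$ structure on $M$ for which $\s(\sigma)\oplus f^*\s_{\eta_z}$ is induced by $\sigma$.

\begin{lemma}\label{lem:compare}
A spin$^c$ structure $\s$ on $M$ equals $\s(\sigma)$ for some $\eta_z$--structure $\sigma$ on $f$ if and only if $c_1(\s)=f^*\kappa_z$. For an embedding $e$ and an isomorphism $\phi$ as above, $\s(\sigma(e,\phi))=\s_e$.
\end{lemma}

\begin{proof}
The structure $\s\oplus f^*\s_{\eta_z}$ comes from a spin structure exactly when its Chern class $c_1(\s)-f^*\kappa_z$ vanishes. For the second statement, add $e^*\s_{\nu_W}$ to both sides of \eqref{eq:se}. The left side becomes $\s_e\oplus e^*\s_{\eta_z}$, and the right side becomes the structure given by the trivialization.
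\end{proof}

\section{Topological embeddings}

Here we determine when a map that is surjective on fundamental groups is homotopic to a smooth embedding. No contact structures are involved.

\subsection{Simplifying bordisms}
The first lemma is the usual trading of handles, carried out over $W$.

\begin{lemma}\label{lem:trade}
Let $P_0$ and $P_1$ be connected $3$--dimensional $\eta$--manifolds whose maps to $W$ are surjective on fundamental groups. If they are $\eta$--bordant, then there is an $\eta$--bordism between them built from $2$--handles only.
\end{lemma}

\begin{proof}
By taking connected sums we may assume the bordism is connected. It then has a handle decomposition with handles of index $1$, $2$ and $3$, attached in that order. Let $Y$ be the elementary bordism of one of the $1$--handles, going from $Q$ to $Q'$. Then $Q$ is connected and $\pi_1(Q)\to\pi_1(W)$ is onto. So there is a knot $K\subset Q'$ that meets the belt sphere of the handle transversely once and is null-homotopic in $W$. By (H2) we can frame $K$ so that the structure extends over the trace $T$ of surgery on $K$. Let $\overline T$ be $T$ turned upside down, and replace $Y$ by $Y\cup T\cup\overline T$. This is again an $\eta$--bordism from $Q$ to $Q'$. Since $Y\cup T$ is a product, it has a single handle, of index $2$. Doing this for each $1$--handle, and then for each $3$--handle starting from $P_1$, proves the lemma.
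\end{proof}

We call an element of $\Omega_3(W;\eta)$ {\em spherical} if it is represented by a map of $S^3$. Each map $S^3\to W$ has exactly one $\eta$--structure, and the spherical elements are the image of a homomorphism $\pi_3(W)\to\Omega_3(W;\eta)$.

\begin{lemma}\label{lem:spherical}
If $W$ is simply connected, then every element of $\Omega_3(W;\eta)$ is spherical.
\end{lemma}

\begin{proof}
Represent the element by a connected $\eta$--manifold $P$. Suppose first that $w_2(\eta)$ is non-zero on some sphere. By the Lickorish--Wallace theorem there is a bordism from $P$ to $S^3$ with only $2$--handles. The map extends over them, and by (H2) the extension can be chosen so that the structure extends too.

Otherwise $w_2(\eta)=0$, since $H^2(W;\Z_2)=\Hom(\pi_2(W),\Z_2)$. After fixing a spin structure on $\eta$, an $\eta$--structure is the same as a spin structure. As $\Omega_3^{\Spin}=0$, Lemma~\ref{lem:trade} over a point gives a spin bordism from $P$ to $S^3$ with only $2$--handles. The map to $W$ extends over it.
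\end{proof}

\subsection{Embedding $3$--manifolds by ambient surgery}
Let $W$ be a compact oriented $5$--manifold and $z\in H_3(W)$. We first choose a good representative of $z$. The next lemma is the first step in the construction of taut submanifolds \cite{KM, Freedman}, and for simply connected $W$ it is essentially contained in \cite[Section~4]{Sunukjian}. We give a proof in the form we need.

\begin{lemma}\label{lem:taut}
The class $z$ is represented by a non-empty connected submanifold $N$ such that
\begin{enumerate}
\item $\pi_1(N)\to\pi_1(W)$ is onto, and
\item any map $(D^2,\partial D^2)\to(W,W-N)$ having intersection number zero with $N$ is homotopic, relative to the boundary, to a map into $W-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $a$ is an embedded arc that meets an oriented $3$--dimensional submanifold only at its ends. We can thicken it to a handle $a\times D^3$ and replace $\partial a\times D^3$ by $a\times S^2$. The thickening can be chosen to respect orientations, because the normal bundle of $a$ has rank $4$. This operation, called tubing, preserves the homology class. Using it we find a non-empty connected representative $N'$ of $z$.

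Fix $x_0\in N'$, and let $\mu$ be the meridian at $x_0$, with a base point on it. Since $W$ is compact, $\pi_1(W-N')$ has a finite generating set $g_1,\dots,g_r$. Choose disjoint arcs $a_i$ with ends on $N'$ near $x_0$, such that $a_i$ follows $g_i$. Let $h$ be the union of the handles $a_i\times D^3$, and let $N$ be the result of tubing along them.

We claim that $\pi_1(W-N)$ is generated by push-offs of loops in $N$ based at $x_0$. The map
\[
\pi_1(W-(N'\cup h))\to\pi_1(W-N')
\]
is an isomorphism, since $h$ is a thin thickening of arcs and these have codimension $4$. The map
\[
\pi_1(W-(N'\cup h))\to\pi_1(W-N)
\]
is onto. Indeed, a generic loop in $W-N$ meets $N'\cup h$ in finitely many points of the hypersurfaces $a_i\times\operatorname{int}D^3$, and each of these intersections can be slid along $a_i$ and off its end. Now a loop in $N$ that runs once over the $i$th tube has a push-off in $W-(N'\cup h)$ representing $\mu^pg_i\mu^q$ for some $p$ and $q$. The meridian $\mu$ is itself a push-off of the constant loop. The claim follows. Since $\pi_1(W-N)\to\pi_1(W)$ is onto, so does (1).

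Let $m\in\pi_2(W,W-N)$ be the class of the normal disk at $x_0$. By transversality and the connectedness of $N$, this group is generated by the elements $g\cdot m$ with $g\in\pi_1(W-N)$. If $g$ is a push-off of a loop in $N$, then sliding the normal disk around that loop shows that $g\cdot m=m$. By the claim, $\pi_2(W,W-N)$ is therefore cyclic and generated by $m$. So the intersection number with $N$ is injective on it, which is (2).
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $(M,f,\sigma)$ be a connected $3$--dimensional $\eta_z$--manifold with $f$ surjective on fundamental groups and $[M,f,\sigma]=\theta_z$. Then $f$ is homotopic to an embedding $e$, by a homotopy that carries $\sigma$ to $\sigma(e,\phi)$ for some isomorphism $\phi\colon\nu(e)\to e^*L$.
\end{theorem}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:taut}. By (T1) it is the zero set of a regular section, and with its canonical structure $\sigma_N$ it represents $\theta_z$. Lemma~\ref{lem:trade} gives an $\eta_z$--bordism $F\colon X\to W$ from $N$ to $M$, obtained by attaching $2$--handles along a framed link $K_1\cup\dots\cup K_r\subset N$. Extend the cores of the handles down to $N$, and let $\delta_i$ be the restriction of $F$ to the $i$th core. We will realize $X$ inside $W\times[0,1]$.

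\smallskip
\noindent{\bf Step 1 (embed the cores):}
Choose a nowhere zero section $v_i$ of $\nu(N)$ along $K_i$. After a homotopy relative to the boundary, $\delta_i$ consists of a thin annulus leaving $K_i$ in the direction $v_i$, followed by a disk $\delta_i'$ with boundary in $W-N$. Adding a full twist to $v_i$ changes the intersection number of $\delta_i'$ with $N$ by $\pm1$, so we may assume this number is zero. By Lemma~\ref{lem:taut} we can then move $\delta_i'$ into $W-N$. Generic surfaces in a $5$--manifold are embedded and disjoint. So the $\delta_i$ are homotopic, relative to the boundary, to disjoint embedded disks $D_i$ that meet $N$ only along $\partial D_i=K_i$ and leave it in the direction $v_i$.

\smallskip
\noindent{\bf Step 2 (compare the framings):}
The normal bundle of $D_i$ has rank $3$, and along $K_i$ it contains the normal bundle of $K_i$ in $N$. Call a framing of $K_i$ in $N$ {\em ambient} if it extends to a pair of independent normal fields on $D_i$. The obstruction lies in $\pi_1(SO(3))=\Z_2$ and changes when the framing changes by one. So the ambient framings form one parity class.

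Choose an ambient framing for each $i$, and use it to thicken $D_i$ to a handle $D_i\times D^2$ that meets $N$ in $\partial D_i\times D^2$. Let $N_1$ be the result of the corresponding surgery on $N$. After rounding corners,
\[
Y=\big(N\times[0,\tfrac12]\big)\ \cup\ \Big(\bigcup_i (D_i\times D^2)\times\{\tfrac12\}\Big)\ \cup\ \big(N_1\times[\tfrac12,1]\big)
\]
is a copy of the trace of this surgery in $W\times[0,1]$. By (T2), the projection $Y\to W$ has an $\eta_z$--structure extending $\sigma_N$. Hence the obstruction in (H2), for the null-homotopy $\delta_i$, vanishes for the ambient framings of $K_i$. By (H2) it is non-zero for all the others. Since $\sigma_N$ extends over $X$, the framings that define $X$ are ambient.

\smallskip
\noindent{\bf Step 3 (identify the upper end):}
Build $Y$ using the framings that define $X$. Then $Y$ is diffeomorphic to $X$ relative to $N$. The projection $Y\to W$ is homotopic to $F$ relative to $N$, because this holds on the cores and $X$ deformation retracts to the union of $N$ and the cores. By the uniqueness in (H2), the homotopy matches the two $\eta_z$--structures. Restricting to the upper boundary gives an embedding $e\colon M\to N_1\subset W$ and the required homotopy, with $\phi$ the restriction of the isomorphism in (T2).
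\end{proof}

Conversely, (T1) shows that any embedding representing $z$ has an $\eta_z$--structure with bordism class $\theta_z$. So a map $f$ as above, with $f_*[M]=z$, is homotopic to an embedding if and only if one of its $\eta_z$--structures represents $\theta_z$.

\begin{example}\label{ex:spheres}
Let $W=S^2\times S^3$, and let $(a,b)\in\pi_3(W)$ be the class whose projections have Hopf invariant $a$ and degree $b$. We claim that {\em $(a,b)$ contains an embedding if and only if $b$ is odd or $a$ is even}. Jin \cite{Jin} recently constructed embeddings in some of these classes.

Here $z=b[\{pt\}\times S^3]$, and $\theta_z$ is represented by parallel copies of $\{pt\}\times S^3$. So the condition is $a\gamma=0$, where $\gamma\in\Omega_3(W;\eta_z)$ is the class of the Hopf map. We have $\langle w_2(\eta_z),[S^2]\rangle=b \bmod 2$. If $b$ is odd, the projection of the Hopf disk bundle has an $\eta_z$--structure, so $\gamma=0$. If $b$ is even, then $\Omega_3^{\Spin}(S^2)=\Z_2$ is a retract of $\Omega_3(W;\eta_z)$, and $\gamma$ generates it by Lemma~\ref{lem:spherical}. This proves the claim. Since $S^3$ has only one spin$^c$ structure, Proposition~\ref{prop:spinc} shows that the same classes contain contact embeddings, for any contact structures on $S^3$ and $W$.
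\end{example}

\section{Contact embeddings}

We first record the obstructions. We then prove Theorem~\ref{thm:homotopy} and deduce Theorems~\ref{thm:homology}, \ref{thm:closed} and~\ref{thm:universal} from it.

\subsection{Obstructions to contact embeddings}
The basic obstruction is the adjunction formula, which underlies those in \cite{Kasuya, EL}.

\begin{lemma}\label{lem:adjunction}
If $e\colon(M,\xi)\to(W,\xi')$ is a contact embedding representing $z$, then
\[
c_1(\xi)=e^*c_1(\xi')-c_1(\nu(e))=e^*\kappa_z.
\]
\end{lemma}

\begin{proof}
We have $e^*\xi'\cong\xi\oplus\nu(e)$, and the Euler class of $\nu(e)$ is $e^*z^*$.
\end{proof}

Let $\xi_2$ be a contact structure on $S^1\times S^2$ with $\langle c_1(\xi_2),[\{pt\}\times S^2]\rangle=2$.

\begin{lemma}\label{lem:copies}
Suppose $(S^1\times S^2,\xi_2)$ embeds in $(W,\xi')$ with trivial normal bundle, or that more than $b_2(W)$ copies of it embed disjointly. Then $\langle c_1(\xi'),A\rangle=2$ for some $A\in\pi_2(W)$.
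\end{lemma}

\begin{proof}
The first case is immediate from Lemma~\ref{lem:adjunction}. In the second, let $M_i$ be the copies and $A_i\subset M_i$ the images of $\{pt\}\times S^2$. Let $n_i=M_i\cdot A_i$ be the Euler number of $\nu(M_i)$ on $A_i$. Disjointness gives $M_i\cdot A_j=0$ for $i\neq j$. If no $n_i$ were zero, the $A_i$ would be linearly independent in $H_2(W;\Q)$, and there are too many of them for that. So some $n_i$ is zero, and then $\langle c_1(\xi'),A_i\rangle=2$.
\end{proof}

\subsection{Contact embeddings in a homotopy class}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Suppose $f$ is homotopic to a contact embedding $e$. By (T1), $e(M)$ is the zero set of a regular section. Its canonical structure $\sigma$ represents $\theta_z$, and $\s(\sigma)=\s_e=\s_\xi$ by Lemma~\ref{lem:compare} and Proposition~\ref{prop:spinc}. Carry $\sigma$ back to $f$ along the homotopy.

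Conversely, suppose $\sigma$ satisfies the two equations. Theorem~\ref{thm:smooth} gives an embedding $e$ homotopic to $f$, and $\s_e=\s(\sigma)=\s_\xi$ by Lemma~\ref{lem:compare}. By Proposition~\ref{prop:spinc}, $e$ is isotopic to a contact embedding.
\end{proof}

If we are allowed to change $f$ on a ball, then spherical classes can be ignored. In the next statement $f_*[M]$ need not equal $z$.

\begin{corollary}\label{cor:ball}
Let $(W,\xi')$ be compact, $(M,\xi)$ connected, and $z\in H_3(W)$. Let $f\colon M\to W$ be surjective on fundamental groups, with $f^*\kappa_z=c_1(\xi)$. Suppose that $\theta_z-[M,f,\sigma]$ is spherical for every $\eta_z$--structure $\sigma$ on $f$. Then $(M,\xi)$ has a contact embedding representing $z$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:compare} there is a $\sigma$ with $\s(\sigma)=\s_\xi$. Take the connected sum of $(M,f,\sigma)$ with a sphere representing $\theta_z-[M,f,\sigma]$. This gives $(M,f',\sigma')$ with bordism class $\theta_z$, so $f'_*[M]=z$. The new data agree with the old outside a ball $B$. Hence $f'$ is surjective on fundamental groups, and $\s(\sigma')=\s_\xi$ because $H^2(M)\to H^2(M-B)$ is injective. Now apply Theorem~\ref{thm:homotopy}.
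\end{proof}

\subsection{Contact embeddings in simply connected manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Since $H^2(W)=\Hom(H_2(W),\Z)$, the class $\kappa_z$ lies in $kH^2(W)$. So the condition is necessary by Lemma~\ref{lem:adjunction}.

Now suppose $c_1(\xi)=kb$. By the Hurewicz theorem there is a map $A\colon S^2\to W$ on which $\kappa_z$ takes the value $k$. The $3$--skeleton of $\mathbb{CP}^\infty$ is $S^2$, so there is a map $g\colon M\to S^2$ that pulls the generator of $H^2(S^2)$ back to $b$. Then $f=A\circ g$ satisfies $f^*\kappa_z=c_1(\xi)$. The remaining hypotheses of Corollary~\ref{cor:ball} hold because $W$ is simply connected, by Lemma~\ref{lem:spherical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The group $H^2(W)$ is free of rank $b_2(W)$, and $z\mapsto z^*$ is an isomorphism onto it. If $b_2(W)>0$, choose $z$ so that $\kappa_z$ is primitive. Then $k=1$ in Theorem~\ref{thm:homology}, so every connected contact $3$--manifold embeds in the class $z$. If $b_2(W)=0$, the only class is $z=0$, and $k=0$.
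\end{proof}

\subsection{Contact manifolds that contain all contact $3$--manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Assume (1), and let $(M,\xi)$ have $r$ components. By general position, $A$ is represented by $r$ disjoint embedded spheres. Let $U_1,\dots,U_r$ be disjoint closed tubular neighborhoods of them. Each $U_i$ is compact and simply connected, and its class $z=0$ has $k=2$. Since $c_1(\xi)\in2H^2(M)$, Theorem~\ref{thm:homology} gives a null-homologous contact embedding of the $i$th component of $M$ in $U_i$. Its normal bundle has Euler class zero, so it is trivial. This proves (2).

Clearly (2) implies (3) and (4). Lemma~\ref{lem:copies} shows that (3) implies (1), and that (4) implies (1) when $b_2(W)$ is finite.
\end{proof}

\begin{example}
Let $X$ be the Stein domain obtained from $D^4$ by attaching a $2$--handle along a Legendrian unknot with $tb=-3$ and rotation number $2$. It is the disk bundle over $S^2$ with Euler number $-4$, and $c_1(X)$ takes the value $2$ on the zero section \cite[Chapter~11]{GS}. As explained in \cite[Section~2.1]{EL}, $X\times D^2$ is a Stein filling of a contact structure on $S^2\times S^3$. This structure satisfies condition (1) of Theorem~\ref{thm:universal}, so it gives an explicit answer to the question of Etnyre and Lekili.
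\end{example}

\begin{remark}
The finiteness of $b_2(W)$ is needed in Theorem~\ref{thm:universal}. Consider an infinite contact connected sum of copies of the unit cotangent bundle of $S^3$. It has $c_1=0$. But Theorem~\ref{thm:homology} applies to each punctured summand, so the components of any contact $3$--manifold can be embedded in different summands.
\end{remark}

\section{Contact embeddings in non-simply connected manifolds}

In this section we prove Theorem~\ref{thm:pi1}. We write $d=d(\xi')$.

\subsection{An obstruction from the universal cover}

\begin{lemma}\label{lem:cover}
Suppose some $g\neq1$ in $\pi_1(W)$ acts trivially on $\pi_2(W)$. Let $e\colon(M,\xi)\to(W,\xi')$ be a contact embedding of a connected $3$--manifold that is trivial on fundamental groups. Then $\nu(e)$ is trivial and $c_1(\xi)\in d\,H^2(M)$.
\end{lemma}

\begin{proof}
Lift $e$ to an embedding $\tilde e$ in the universal cover $\widetilde W$, and let $u\in H^2(\widetilde W)$ be the class dual to its image. Since $H^2(\widetilde W)=\Hom(\pi_2(W),\Z)$, the deck transformation $g$ fixes $u$. So $u$ is also dual to $g\,\tilde e(M)$. This submanifold is disjoint from $\tilde e(M)$, because $e$ is injective. Hence $c_1(\nu(e))=\tilde e^*u=0$. The pull-back of $c_1(\xi')$ lies in $d\,H^2(\widetilde W)$, and Lemma~\ref{lem:adjunction} completes the proof.
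\end{proof}

For $n\geq3$, let $\zeta_n$ be a contact structure on the lens space $L(n,1)$ whose Chern class is twice a generator of $H^2(L(n,1))=\Z_n$. This class is non-zero. If $n$ divides $d$, then under the hypothesis of Lemma~\ref{lem:cover} no contact embedding of $(L(n,1),\zeta_n)$ is trivial on fundamental groups.

\begin{proof}[Proof of Theorem~\ref{thm:pi1}(1)]
If $d\in\{1,2\}$, apply Theorem~\ref{thm:universal}. Otherwise some $n\geq3$ divides $d$. Every map $L(n,1)\to W$ is trivial on fundamental groups, since $\pi_1(W)$ is torsion free. So $(L(n,1),\zeta_n)$ does not embed.
\end{proof}

\subsection{Contact embeddings in $\RP^3\times S^2$}
We need a lemma about the cohomology of a connected oriented $3$--manifold $M$. Put $H=H^2(M)$, let $T$ be its torsion subgroup, and let $H[n]$ be the subgroup of elements killed by $n$. We identify $H^1(M;\Z_2)$ with $\Hom(H,\Z_2)$ by $w(b)=\langle w\cup b,[M]\rangle$. The Bockstein $\beta\colon H^1(M;\Z_2)\to H[2]$ is onto. The linking form $\lambda\colon T\times T\to\Q/\Z$ is symmetric and non-singular, and
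\[
\lambda(\beta w,y)=\tfrac12\,w(y)\qquad\text{for }y\in T.
\]
The annihilator of $H[n]$ under $\lambda$ is $nT$. Consequently
\begin{equation}\label{eq:ann}
w\text{ vanishes on }H[n]\quad\Longleftrightarrow\quad\beta w\in nT.
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $c\in2H$, and suppose $c\notin2^jH$ for some $j$. Then there are an even integer $k$ and classes $b\in H$ and $w\in H^1(M;\Z_2)$ with $c=kb+\beta w$ and $w(b)=1$.
\end{lemma}

\begin{proof}
Let $n\geq2$ be the largest power of $2$ with $c\in nH$, and write $c=nb_0$. Let $V$ be the set of $w$ that vanish on $H[n]$. For each $w\in V$, use \eqref{eq:ann} to choose $y_w\in H[2n]$ with $\beta w=ny_w$. If $w(b_0+y_w)=1$ for some $w\in V$, we are done with $k=n$ and $b=b_0+y_w$. So assume that $w(b_0)=w(y_w)$ for all $w\in V$.

On $H[2n]$ the symmetric form $n\lambda$ takes values in $\frac12\Z/\Z\cong\Z_2$. The function $y\mapsto n\lambda(y,y)$ is therefore additive, and it vanishes on the radical of the form. So there is a $y_0\in H[2n]$ with $n\lambda(y,y)=n\lambda(y,y_0)$ for all $y\in H[2n]$. For $w\in V$ this gives
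\[
\tfrac12\,w(b_0)=\tfrac12\,w(y_w)=\lambda(ny_w,y_w)=\lambda(ny_w,y_0)=\tfrac12\,w(y_0).
\]
Thus every element of $V$ vanishes on $b_0-y_0$, which means that $b_0-y_0\in2H+H[n]$. Multiplying by $n$ gives $c=ny_0+2nb$ for some $b\in H$.

Choose $w$ with $\beta w=ny_0$. By the maximality of $n$ we have $\beta w\notin2nH$, so by \eqref{eq:ann} the class $w$ does not vanish on $H[2n]$. After changing $b$ by an element of $H[2n]$ we have $w(b)=1$, and we take $k=2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}(2)]
Let $W=\RP^3\times S^2$. Let $x$ generate $H^1(W;\Z_2)$, put $t=\beta x$, and let $h$ be the pull-back of a generator of $H^2(S^2)$. Then $H^2(W)=\Z h\oplus\Z_2t$, and $t$ reduces to $x^2$ modulo $2$. Since $W$ is spin, we have $c_1(\xi')=dh$ with $d$ even, for a suitable sign of $h$. (Every even $d\geq 0$ occurs, by \cite{BEM}.)

The fundamental group acts trivially on $\pi_2(W)$. If an odd prime $p$ divides $d$, then $(L(p,1),\zeta_p)$ does not embed, since all its maps to $W$ are trivial on fundamental groups. This includes the case $d=0$. If $d\geq4$, then $(L(d,1),\zeta_d)$ does not embed in any simply connected subset of $W$.

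It remains to embed a connected $(M,\xi)$ when $d$ is a power of $2$. If $c_1(\xi)\in dH$, apply Theorem~\ref{thm:homology} to a tubular neighborhood of $\{pt\}\times S^2$. Otherwise Lemma~\ref{lem:algebra} gives
\[
c_1(\xi)=kb+\beta w,\qquad w(b)=1,\qquad k\text{ even}.
\]
By cellular approximation there is a map $f\colon M\to W$ with $f^*x=w$ and $f^*h=b$. It is surjective on fundamental groups, because $w\neq0$. Define $z$ by $z^*=(d-k)h+t$. Then $\kappa_z=kh+t$, so $f^*\kappa_z=c_1(\xi)$. By Corollary~\ref{cor:ball} it suffices to show that $\theta_z-[M,f,\sigma]$ is spherical for any $\sigma$. We do this in two steps.

\smallskip
\noindent{\bf Step 1 (its homology class is spherical):}
The group $H_3(W)=\Z\oplus\Z_2$ is generated by $\RP^3\times\{pt\}$ and $\RP^1\times S^2$. The class $2[\RP^3\times\{pt\}]$ is represented by a sphere, and it generates the subgroup on which the mod $2$ classes $x^3$ and $xh$ both vanish. Since $z^*$ reduces to $x^2$, we have $\langle x^3,z\rangle=0$ and $\langle xh,z\rangle=1$. The class $w^2$ is the reduction of $\beta w=c_1(\xi)-kb$, which lies in $2H$. So $w^2=0$ and $\langle x^3,f_*[M]\rangle=0$. Also $\langle xh,f_*[M]\rangle=w(b)=1$. Hence $z-f_*[M]$ is represented by a sphere.

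\smallskip
\noindent{\bf Step 2 (the kernel of $\Omega_3(W;\eta_z)\to H_3(W)$ is spherical):}
We use the spectral sequence \eqref{eq:AHSS}, with $w_2(\eta_z)=x^2$. The kernel is built from $E^\infty_{1,2}$ and $E^\infty_{2,1}$. The differential $E^2_{3,1}\to E^2_{1,2}$ is dual to the injective map $x\mapsto x^3$, so $E^\infty_{1,2}=0$. The differential $E^2_{2,1}\to E^2_{0,2}$ is evaluation of $x^2$, and its kernel is generated by $[\{pt\}\times S^2]$. The bundle $\eta_z$ is spin over this sphere, so the class survives in the spectral sequence of the sphere. By naturality, the kernel we are considering is the image of $\Omega_3(S^2;\eta_z|_{S^2})$. It is spherical by Lemma~\ref{lem:spherical}.

\smallskip
By Step 1, $\theta_z-[M,f,\sigma]$ differs from a spherical class by an element of this kernel. By Step 2 it is spherical.
\end{proof}

\begin{question}\label{q:general}
Which closed contact $5$--manifolds with arbitrary fundamental group contain all connected contact $3$--manifolds? If the fundamental group is torsion free, must such a manifold have a simply connected open subset that contains them all?
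\end{question}

The difficulty is with maps that are not surjective on fundamental groups. For these, the disks in the proof of Theorem~\ref{thm:smooth} would have to avoid several lifts of $N$ to the universal cover, and twisting the boundary of a disk only corrects its intersection with one of them.

\end{document}
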